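# Site recurrence of coalescing random walk from one supermartingale

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benjamini, Foxall, Gurel-Gurevich, Junge and Kesten proved that coalescing random walk is site recurrent on bounded degree graphs and on Galton–Watson trees with exponential offspring tails, with lower bounds on the occupation probability. We derive both parts of their theorem from one generator computation for a finite Markov chain. On trees, the edges from a vertex to its children contribute exactly zero, so degrees never need to be estimated. The same proof gives a bound of order $1/t$ on every tree of at most exponential growth, including almost every Galton–Watson tree with finite mean.

## 1. Introduction

Let $G$ be a connected, locally finite graph. As in [2, Section 2], each directed edge $(x,y)$ carries an independent rate-one Poisson process of *arrows* $x\to y$. One particle starts at each vertex and follows every arrow that leaves its current position. Particles that meet therefore stay together. This is *coalescing random walk* (CRW).

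Let $p_t(v)$ be the probability that $v$ is occupied at time $t$. CRW is *site recurrent* if almost surely every vertex is occupied at arbitrarily large times. Since each outgoing arrow empties a vertex, this means that every vertex is visited infinitely often.

### Previous results

Griffeath [5] proved site recurrence on $\mathbb Z^d$, and Bramson and Griffeath [3] found the asymptotics of $p_t$ there. The theorem we reprove is the following.

**Theorem A** (Benjamini, Foxall, Gurel-Gurevich, Junge and Kesten [2, Theorem 2]). *CRW is site recurrent on:*

(i) *graphs of maximum degree $D<\infty$, where $p_t(v)\ge (1+Dt)^{-1}$ for all $v$ and all $t\ge0$;*

(ii) *Galton–Watson trees in which the probability of $k$ offspring is at most $e^{-ck}$ for some $c>0$ and all large $k$. Here $p_t(v)\ge C(t\log t)^{-1}$ for every $v$ and all large $t$, with $C=C(c)>0$.*

The proof in [2] treats the two parts separately. Part (i) couples the dual voter model with a birth–death process, then derives and solves a differential equation. Part (ii) reveals the tree along the voter cluster and bounds the largest degree revealed. It then combines Doob's inequality, concentration of the jump times and a first-passage estimate for random walk.

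Foxall, Hutchcroft and Junge [4] later proved site recurrence on unimodular random graphs of finite expected degree. These include *augmented* Galton–Watson trees with finite mean. Their second moment argument uses the mass-transport principle, stationarity of the environment seen from the walk, and a tagged-particle coupling. It gives a bound of order $1/t$ on average over the graph, and almost surely along a sequence of times. Hermon, Li, Yao and Zhang [6] found exact asymptotics of order $1/t$ on transient unimodular transitive graphs. They did the same, on average, for unimodular Galton–Watson trees whose degrees are bounded and at least three.

### The result

Let $B_R(v)$ be the ball of radius $R$ about $v$. The *growth rate* $g=\limsup_{R}|B_R(v)|^{1/R}$ does not depend on $v$, since $B_R(v)\subseteq B_{R+\operatorname{dist}(v,w)}(w)$.

**Theorem 1.** *CRW is site recurrent on each of the following.*

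(a) *Any graph of maximum degree $D<\infty$. Here $p_t(v)\ge(1+Dt)^{-1}$ for all $v$ and all $t\ge0$.*

(b) *Any tree of growth rate $g<\infty$. Here, for every $v$,*
$$\liminf_{t\to\infty}\,t\,p_t(v)\ \ge\ \frac1{2+eg}.$$

(c) *Almost every Galton–Watson tree with offspring mean $m<\infty$. Here* (b) *applies, with $g\le\max(m,1)$.*

Part (a) is Theorem A(i). Part (c) implies Theorem A(ii) with $C=1$, for almost every tree and all of its vertices. By Fatou's lemma, the lower bound $1/(2+e\max(m,1))$ also holds when $p_t(v)$ is first averaged over the tree. Thus both the quenched and the annealed readings of Theorem A(ii) are covered.

### What is new

The main contribution is the proof. A single inequality, Proposition 2, replaces both arguments of [2], and it needs none of the tools of [4] listed above. To my knowledge, part (b) and the almost sure bound in (c) are also new. Theorem 1 does not contain the result of [4] for general unimodular graphs.

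Three ingredients are classical and are proved here in full: voter model duality [7], the counting of time-ordered paths, and Arratia's restart argument [1, Lemma 2], which is also used in [2]. Product test functions are standard for branching processes. When its weights are constant in space, ours is the extinction probability of the birth–death process in [2].

The new idea is to let the weight fall by exactly one per generation of the tree. Edges to children then contribute nothing, however many there are, and only the edge to the parent remains.

## 2. Counting paths

Let $N_R(v)$ be the number of self-avoiding paths $v=x_0,x_1,\dots,x_R$, and put
$$\varepsilon_R(v,t)=N_R(v)\,\frac{t^R}{R!}.$$
Given a list of $R$ distinct directed edges, the expected number of ways to choose one arrow on each, at increasing times in $[0,t]$, is $t^R/R!$. The same holds for decreasing times. So each of the following events has probability at most $\varepsilon_R(v,t)$.

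- **Out:** some such path carries arrows $x_{i-1}\to x_i$ at times in $[0,t]$ that increase with $i$.
- **In:** some such path carries arrows $x_i\to x_{i-1}$ at times in $[0,t]$ that decrease with $i$.

We have $N_R(v)\le D^R$ in case (a), and $N_R(v)\le|B_R(v)|$ in case (b). In both cases $\varepsilon_R(v,t)\to0$ as $R\to\infty$.

This shows in particular that CRW is well defined. If the particle from $v$ reaches distance $R$ by time $t$, then Out occurs, as one sees by tracing each vertex back to the one from which it was first entered. So almost surely each particle stays in a finite set up to time $t$, and hence makes only finitely many jumps.

## 3. The inequality

**Proposition 2.** *Fix a vertex $v$, a time $t>0$ and an integer $R\ge1$. Let $B=B_R(v)$, and let $S$ be the set of vertices at distance exactly $R$ from $v$. Suppose that $h:B\to\{0,1,2,\dots\}$ and $K>0$ satisfy*
$$\sum_{y\sim x}\bigl(1+h(y)-h(x)\bigr)^+\le K\qquad\text{for all }x\in B\setminus S.\tag{1}$$
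*Then*
$$p_t(v)\ \ge\ \frac1{1+h(v)+Kt}-\varepsilon_R(v,t).$$

*Proof.* **The dual chain.** Read the finitely many arrows inside $B$ backwards from time $t$, and define sets $A_s\subseteq B$ for $0\le s\le t$ as follows. Start with $A_0=\{v\}$. At an arrow $x\to y$ at time $t-s$, the vertex $x$ copies the status of $y$, in or out of the set. *Freeze* the set forever as soon as it meets $S$.

A reversed Poisson process is again Poisson, so $(A_s)$ is a Markov chain with finitely many states. From an unfrozen state $A$, each edge $xy$ with $x\in A$ and $y\notin A$ gives the two transitions
$$A\to A\setminus\{x\},\qquad A\to A\cup\{y\},$$
each at rate one. Let $L$ be the generator.

Suppose the chain does not freeze. Then every arrow leaving one of its vertices lies in $B$ and has been read. By induction over the arrows, a particle that starts in $A_t$ lies in $A_{t-r}$ at each time $r$ between arrows. It is therefore at $v$ at time $t$.

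If the chain does freeze, then In occurs. To see this, start from the vertex reached in $S$, and trace each vertex back to the neighbour it copied when it first joined, until $v$ is reached. The two cases together give
$$p_t(v)\ \ge\ \mathbf P(A_t\ne\varnothing)-\varepsilon_R(v,t).\tag{2}$$

**The supermartingale.** Put
$$a_x=a_x(s)=h(x)+K(t-s),\qquad F_s(A)=\prod_{x\in A}\frac{a_x}{1+a_x}.$$
For $s<t$ all the $a_x$ are positive, and
$$\partial_sF_s(A)=-F_s(A)\sum_{x\in A}\frac{K}{a_x(1+a_x)}.$$
Removing $x$ multiplies $F_s$ by $1+1/a_x$, and adding $y$ multiplies it by $1-1/(1+a_y)$. So for unfrozen $A$,
$$LF_s(A)=F_s(A)\sum_{x\in A}\ \sum_{y\sim x,\ y\notin A}\left(\frac1{a_x}-\frac1{1+a_y}\right).$$
Each term satisfies
$$\frac1{a_x}-\frac1{1+a_y}=\frac{1+h(y)-h(x)}{a_x(1+a_y)}\le\frac{\bigl(1+h(y)-h(x)\bigr)^+}{a_x(1+a_x)},$$
because $h$ is integer valued, so a positive numerator forces $a_y\ge a_x$. By (1), we obtain $(\partial_s+L)F_s(A)\le0$. This also holds for frozen $A$, where $LF_s(A)=0$.

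Thus the continuous function $s\mapsto\mathbf E F_s(A_s)$ is nonincreasing on $[0,t]$. Since $F_t\ge0$ and $F_t(\varnothing)=1$,
$$\mathbf P(A_t=\varnothing)\le\mathbf EF_t(A_t)\le F_0(\{v\})=1-\frac1{1+h(v)+Kt}.$$
Together with (2), this proves the proposition. ∎

## 4. Proof of Theorem 1

**The bound in (a).** Take $h\equiv0$ and $K=D$, and let $R\to\infty$. (The cases $t=0$ and $D=0$ are trivial.)

**The bound in (b).** Root the tree at $v$ and take $h(x)=R-\operatorname{dist}(v,x)$. In (1), each child of $x$ contributes $0$, and the parent, if there is one, contributes $2$. So we may take $K=2$, which gives
$$p_t(v)\ \ge\ \frac1{1+R+2t}-|B_R(v)|\,\frac{t^R}{R!}.$$
Fix $M>g$ and $b>eM$, and let $R=\lceil bt\rceil$. Since $R!\ge(R/e)^R$, for large $t$ the subtracted term is at most $(eM/b)^R$, which is exponentially small in $t$. Hence $\liminf_t t\,p_t(v)\ge1/(2+b)$. This holds for every $b>eg$, which proves the bound.

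**The bound in (c).** Let $o$ be the root. Then $\mathbf E|B_R(o)|=1+m+\dots+m^R$. For each $M>\max(m,1)$, the series $\sum_R M^{-R}|B_R(o)|$ has finite mean, so it converges almost surely. Hence $g\le\max(m,1)$ almost surely.

**Site recurrence.** Fix the graph and a vertex $v$, and write $p_j=p_j(v)$ for integers $j\ge0$. The bounds above give $\sum_jp_j=\infty$. Fix an integer $n\ge0$, and let $\sigma$ be the first integer time $k\ge n$ at which $v$ is occupied.

If $v$ is occupied at a time $j\ge k$, then it is also occupied at time $j$ in the process restarted at time $k$ with a particle at every vertex. The latter event has probability $p_{j-k}$. It depends only on arrows after time $k$, so it is independent of $\{\sigma=k\}$. Therefore
$$\sum_{j=n}^{J}p_j\ \le\ \sum_{k=n}^{J}\mathbf P(\sigma=k)\sum_{j=k}^{J}p_{j-k}\ \le\ \mathbf P(\sigma<\infty)\sum_{j=0}^{J}p_j.$$
Dividing by the last sum and letting $J\to\infty$ gives $\mathbf P(\sigma<\infty)=1$. There are countably many pairs $(v,n)$, so almost surely every vertex is occupied at arbitrarily large times. ∎

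## 5. Two remarks

Neither remark is needed for the proof above.

**The zero–one law.** The last step also yields the criterion of [2, Proposition 1], on any graph where the particles do not explode. Restarting shows that $p_t(v)$ is nonincreasing in $t$, so $\sum_jp_j(v)$ and $\int_0^\infty p_t(v)\,dt$ converge together. Convergence does not depend on $v$, because $p_{t+1}(w)\ge q\,p_t(v)$, where $q>0$ is the probability that a particle at $v$ is at $w$ one time unit later.

If the integral diverges, Section 4 gives site recurrence. If it converges, the expected number of departures from $v$ is $\deg(v)\int_0^\infty p_t(v)\,dt<\infty$. In that case almost surely every vertex is visited only finitely often.

**Sharpness.** On regular trees of degree at least three, $t\,p_t(v)$ converges to a finite positive constant [6]. So the order $1/t$ cannot be improved in any part of Theorem 1.
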